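# Geodesic symmetry and the spectrum of compact standard quotients of Type I

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(G,H,L)$ be a properly transitive triple of Type I and $\Gamma\subset L$ a cocompact lattice. Mehdi and Olbrich decomposed $L^2(\Gamma\backslash G/H)$ in terms of $H$-cospherical representations of $G$. Their proof uses the classification of such triples and multiplicity computations for the individual cases. We give a short uniform proof. We show that a generic geodesic of $G/H$ is an orbit of a one-parameter subgroup of $L$. Hence the geodesic symmetry induces the inversion on the double cosets of $L\cap H$ in $L$. The representation theory needed for the decomposition follows from this identity.

## 1. Introduction

Throughout, $G$ is a connected semisimple Lie group with finite centre, and $X=G/H$ is a symmetric space without Riemannian factors, with involution $\sigma$ and base point $o$. We write $\mathbf D(G/H)$ for its algebra of invariant differential operators and $s(gH)=\sigma(g)H$ for the geodesic symmetry at $o$.

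### 1.1. The question

Let $L\subset G$ be closed, connected and reductively embedded, with $G=LH$ and $Q:=L\cap H$ compact. A cocompact lattice $\Gamma\subset L$ defines the compact standard quotient $Y=\Gamma\backslash X=\Gamma\backslash L/Q$, and
$$L^2(Y)\cong\widehat{\bigoplus_{\pi\in\widehat L}}\,N_\Gamma(\pi)\otimes V_\pi^Q \tag{1.1}$$
with finite-dimensional multiplicity spaces $N_\Gamma(\pi)$. Since $\mathbf D(G/H)$ is attached to $G$, one would like a decomposition indexed by representations of $G$.

The main theorem of Mehdi and Olbrich [MO] provides one for triples of *Type I*. These are the triples for which, after $L$ is enlarged by compact factors to a maximal group $L_{max}$, a minimal parabolic subgroup of $L_{max}$ is transitive on $X$. **We assume throughout that $(G,H,L)$ is of Type I.**

### 1.2. Strategy and main results

A *representation* of $G$ or $L$ will mean an admissible representation of finite length on a reflexive Banach space, up to infinitesimal equivalence. A tilde denotes the dual, and the subscripts $\infty$ and $-\infty$ denote smooth and distribution vectors.

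A representation $\rho$ of $G$ is *cospherical*, and $\tilde\rho$ is *spherical*, if $W_{\rho,-\infty}$ has an $H$-fixed cyclic vector. Let $\pi$ be an irreducible representation of $L$. A spherical representation is *$\pi$-minimal* if $V_{\pi,\infty}$ embeds into its smooth vectors, but not into those of a proper subrepresentation. For cospherical $\rho$ put
$$\widehat L_\rho=\{\pi\in\widehat L\mid V_\pi^Q\neq0,\ \tilde\rho\text{ is }\tilde\pi\text{-minimal}\},$$
and let $\widehat G_H^L$ be the set of all $\rho$ with $\widehat L_\rho\ne\emptyset$.

Our starting point is geometric.

**(A)** *For all $l\in L$ we have $s(lo)\in Q\,l^{-1}o$.* (Prop. 2.3)

The symmetry $s$ takes $G$-invariant spaces of distributions to $G$-invariant spaces. By (A), it also exchanges left and right convolution of $Q$-biinvariant functions on $L$. So each $G$-invariant space defines a *two-sided* ideal in the algebra of these functions. It therefore contains either all copies of an irreducible $L$-representation or none. This leads to

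**(B)** *For each irreducible $\pi$ with $V_\pi^Q\ne0$ there is a unique $\pi$-minimal representation, and the $H$-fixed distribution vectors of its dual form a line. An irreducible unitary cospherical $\rho$ restricts to $L$ as the discrete sum of the $\pi\in\widehat L_\rho$, with multiplicities $\dim V_\pi^Q$.* (Thms. 4.3 and 4.4)

Grouping the terms of (1.1) accordingly gives the main theorem.

**(C)** *Matrix coefficients induce isomorphisms of Hilbert spaces*
$$L^2(Y)\cong\widehat{\bigoplus_{\rho\in\widehat G_H^L}}\mathcal N_{\rho,0}\otimes(W_{\rho,-\infty})^H,\qquad \mathcal N_{\rho,0}\cong\widehat{\bigoplus_{\pi\in\widehat L_\rho}}\operatorname{Hom}_L(W_{\rho,\infty},V_{\pi,\infty})_0\otimes N_\Gamma(\pi),$$
*the first of them $\mathbf D(G/H)$-equivariant. Here $\mathcal N_{\rho,0}$ is a subspace of $(W_{\tilde\rho,-\infty})^\Gamma$, dense if $\rho$ is irreducible, and $\operatorname{Hom}_L(\cdot,\cdot)_0$ is dense in $\operatorname{Hom}_L(\cdot,\cdot)$. The spaces $C^{\pm\infty}(Y)$ decompose in the same way. If $\Gamma$ is torsion free, each integrable discrete series representation of $X$ contributes infinitely many independent smooth eigenfunctions.* (Thm. 5.2)

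### 1.3. Relations to earlier work

Statement (C) is Theorem 11.6 of [MO], that is, their results (K) and (L). Statement (B) contains their results (H) and (I). The proof in [MO] splits the triple into irreducible factors and invokes Oniščik's classification. It then checks multiplicity one results case by case and treats group manifolds separately. It also needs Delorme's embedding theorem and a study of the principal series of $X$. None of these steps occurs here.

Kassel and Kobayashi [KK25] had obtained essential self-adjointness, eigenfunction expansions and discrete decomposability for group manifolds, and for simple $G$ with $X_{\mathbb C}$ spherical under $L_{\mathbb C}$. Their method rests on generators for the $L$-invariant differential operators, found case by case in [KK19].

From [MO] we take the formulation of the problem and the reduction to (1.1). We also take the realization of representations by tempered distributions and the description of intertwining operators by matrix coefficients. The same holds for the use of Moore's and Langlands' theorems in the last assertion of (C). The relations $[A_{\mathfrak q},A_{\mathfrak h}]=0$ and $K=K_{max}Z$ of Section 2 also occur there. We reprove what we need and use no result of [MO].

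The use of a symmetry that inverts double cosets goes back to Gelfand [Ge] and Selberg [Se]. In our situation $s$ need not normalize $L$, and the convolution algebra need not be commutative. For spaces with homogeneous geodesics and their relation to weak symmetry, see [KV] and [BKV]. To our knowledge, (A) and its use in Section 4 are new.

### 1.4. Structure of the paper

Section 2 proves (A). Section 3 collects standard facts on tempered distributions. Sections 4 and 5 prove (B) and (C).

## 2. Geodesics and triples of Type I

The absence of Riemannian factors means that $G_1^\sigma$ is a proper non-compact subgroup of $G_1$ for every $\sigma$-stable normal subgroup $G_1\subset G$ of positive dimension.

Let $L_{min}$ be the product of the non-compact simple factors of $L$. Then $L_{min}\subset L\subset L_{max}=L_{min}C$, where $C$ is compact, connected and centralizes $L_{min}$. Some Cartan involution preserves $L_{max}$ [Mos], and some Cartan involution commutes with $\sigma$. The two are conjugate under $G=LH$, so there is a Cartan involution $\theta$ with both properties.

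Write $\mathfrak g=\mathfrak k\oplus\mathfrak s=\mathfrak h\oplus\mathfrak q$ for the eigenspace decompositions of $\theta$ and $\sigma$, and $\langle\,,\rangle$ for the Killing form. Put $K_L=K\cap L$ and $K_{max}=K\cap L_{max}$. Then $L$ is $\theta$-stable, $C$ and $Q$ lie in $K$, and $\mathfrak l_{max}\cap\mathfrak h\subset\mathfrak k$. Superscripts denote centralizers.

By hypothesis, $\mathfrak h\cap\mathfrak s$ generates $\mathfrak g$ as an ideal. So does $\mathfrak q\cap\mathfrak s$. Indeed, let $\mathfrak i$ be the ideal complementary to the one it generates. Then $\mathfrak i\cap\mathfrak q\subset\mathfrak k$ generates a compact $\sigma$-stable ideal, which must vanish. Thus $\mathfrak i\subset\mathfrak h$, and so $\mathfrak i=0$.

Write $A\in\mathfrak l\cap\mathfrak s$ as $A_{\mathfrak q}+A_{\mathfrak h}$. The map $A\mapsto A_{\mathfrak q}$ is onto $\mathfrak q\cap\mathfrak s$. We can therefore fix a generic $A$ with the following properties.

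1. There is a minimal parabolic subalgebra $\mathfrak p=\mathfrak m_L+\mathfrak a_L+\mathfrak n_L$ of $\mathfrak l_{max}$ such that $A\in\mathfrak a_L$ and $\operatorname{ad}A$ has positive eigenvalues on $\mathfrak n_L$.
2. $A_{\mathfrak q}$ has the same centralizer as a maximal abelian subspace $\mathfrak a\subset\mathfrak q\cap\mathfrak s$ containing it.
3. $A_{\mathfrak q}$ centralizes no non-zero ideal of $\mathfrak g_{\mathbb C}$.

Note that $\mathfrak n_L\subset\mathfrak l$. The Type I condition enters through the equalities
$$\mathfrak g=\mathfrak h+\mathfrak p,\qquad \mathfrak k=(\mathfrak k\cap\mathfrak h)+\mathfrak m_L. \tag{2.1}$$
The first is the infinitesimal form of the hypothesis. For the second, note that $\mathfrak k=(\mathfrak k\cap\mathfrak h)+(\mathfrak k\cap\mathfrak l_{max})$. If an element of $\mathfrak k\cap\mathfrak l_{max}$ is written as $h+p$ with $h\in\mathfrak h$ and $p\in\mathfrak p$, then $h\in\mathfrak l_{max}\cap\mathfrak h\subset\mathfrak k$. Hence $p\in\mathfrak p\cap\mathfrak k=\mathfrak m_L$.

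**Lemma 2.1.** *Let $\mathfrak j$ be the centralizer of $\mathfrak q^{A_{\mathfrak q}}$ in $\mathfrak h$. Then $A_{\mathfrak h}\in\mathfrak j$ and $\mathfrak g=\mathfrak j+\mathfrak g^A+\mathfrak l$.*

*Proof.* The element $[A_{\mathfrak q},A_{\mathfrak h}]=[A,A_{\mathfrak h}]$ of $\mathfrak k\cap\mathfrak q$ is orthogonal to $\mathfrak h$ and to $\mathfrak m_L\subset\mathfrak g^A$. By (2.1) it vanishes.

Let $\mathfrak g_{a,b}$ be the joint eigenspace of $(\operatorname{ad}A_{\mathfrak q},\operatorname{ad}A_{\mathfrak h})$ for the eigenvalues $(a,b)$. On it, $\operatorname{ad}A$ has the eigenvalue $a+b$. We have $\sigma\mathfrak g_{a,b}=\mathfrak g_{-a,b}$ and $\theta\mathfrak g_{a,b}=\mathfrak g_{-a,-b}$.

Let $x\in\mathfrak g_{a,b}$ with $b>|a|$. Then $x-\sigma x$ lies in $\mathfrak q$ and involves only positive eigenvalues of $\operatorname{ad}A$. It is thus orthogonal to $\mathfrak h+\mathfrak p=\mathfrak g$, so $x=\sigma x$. Using also $\theta$, we get
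$$\mathfrak g_{a,b}=0\ \text{ for } b>|a|>0,\qquad \mathfrak g_{0,b}\subset\mathfrak h\ \text{ for } b\neq0. \tag{2.2}$$
Hence $\mathfrak q^{A_{\mathfrak q}}\subset\mathfrak g_{0,0}$, which gives $A_{\mathfrak h}\in\mathfrak j$. For $b\ne0$ we obtain $[\mathfrak g_{0,b},\mathfrak q^{A_{\mathfrak q}}]\subset\mathfrak g_{0,b}\cap\mathfrak q=0$, so $\mathfrak g_{0,b}\subset\mathfrak j$.

Now let $x$ be an eigenvector of $\operatorname{ad}A$ with positive eigenvalue. Write
$$x=h+y+n,\qquad h\in\mathfrak h,\quad y\in\mathfrak m_L+\mathfrak a_L,\quad n\in\mathfrak n_L.$$
The components of $h$ satisfy $a+b\ge0$. Since $\sigma h=h$, they satisfy $b\geq|a|$. Those with $a+b=0$ add up to $-y$, so $y=\sum_{a\le0}y_a$ with $y_a\in\mathfrak g_{a,-a}$. As $[y,\theta y]=0$, we have
$$0=\langle[A_{\mathfrak q},y],\theta y\rangle=\sum_{a\le 0}a\,\langle y_a,\theta y_a\rangle .$$
All terms have the same sign, so $y\in\mathfrak g_{0,0}$.

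Thus $h$ has no component in $\mathfrak g_{-b,b}$ for $b>0$, and by $\sigma$-invariance none in $\mathfrak g_{b,b}$. By (2.2), $h+y\in\bigoplus_{b>0}\mathfrak g_{0,b}\subset\mathfrak j$. Hence $x\in\mathfrak j+\mathfrak l$. Applying $\theta$ gives the same for negative eigenvalues. ∎

The lemma concerns one direction in $\mathfrak q$. The Weyl group carries it to a whole Cartan subspace.

**Proposition 2.2.** *For all $\xi$ in a dense subset of $\mathfrak q$ there is $B\in\mathfrak l$ with $B-\xi\in\mathfrak h$ and $[B,\xi]=0$. For such $\xi$ and $B$ we have $\exp(t\xi)o=\exp(tB)o$ for all $t$.*

*Proof.* Let $\mathfrak b\subset\mathfrak q_{\mathbb C}$ be a Cartan subspace containing $A_{\mathfrak q}$, and let $\mathfrak m$ be its centralizer in $\mathfrak h_{\mathbb C}$. Then $\mathfrak j\subset\mathfrak m$. Let $\mathbf H\subset\operatorname{Int}(\mathfrak g_{\mathbb C})$ be the connected algebraic group with Lie algebra $\mathfrak h_{\mathbb C}$. Recall [KR] that $\mathbf H\mathfrak b$ is dense in $\mathfrak q_{\mathbb C}$, and that the non-zero weights of $\mathfrak b$ in $\mathfrak g_{\mathbb C}$ form a root system whose Weyl group is realized in $N_{\mathbf H}(\mathfrak b)$. Put
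$$\mathfrak b_0=\{\eta\in\mathfrak b\mid \eta\in\mathfrak m+h\mathfrak l_{\mathbb C}\text{ for all $h$ in some non-empty Zariski open subset of }\mathbf H\}.$$
This is a linear subspace. It is stable under the Weyl group, because $N_{\mathbf H}(\mathfrak b)$ normalizes $\mathfrak m$.

*Claim 1: $A_{\mathfrak q}\in\mathfrak b_0$.* By Lemma 2.1, every $h\in\mathbf H$ near the identity is a product $mzl$ of exponentials of elements of $\mathfrak m$, $\mathfrak g^A_{\mathbb C}$ and $\mathfrak l_{\mathbb C}$. Then $h\mathfrak l_{\mathbb C}$ contains
$$mzA=mA=A_{\mathfrak q}+mA_{\mathfrak h}\in A_{\mathfrak q}+\mathfrak m.$$
The set of $h$ with $A_{\mathfrak q}\in\mathfrak m+h\mathfrak l_{\mathbb C}$ is therefore a constructible set with an interior point. So it contains a non-empty Zariski open set.

*Claim 2: $\mathfrak b_0=\mathfrak b$.* If a root does not vanish on $\mathfrak b_0$, then its coroot lies in $\mathfrak b_0$, by stability under the corresponding reflection. So the roots vanishing on $\mathfrak b_0$ are orthogonal to all the others, and their root spaces generate an ideal of $\mathfrak g_{\mathbb C}$. This ideal centralizes $A_{\mathfrak q}$ by Claim 1, so it is zero by property 3. Thus $\mathfrak b_0$ contains all coroots, and these span $\mathfrak b$.

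Consequently $\mathfrak b\subset\mathfrak m+h\mathfrak l_{\mathbb C}$ for all $h$ in a non-empty Zariski open set $U$. Every $\xi\in h^{-1}\mathfrak b$ with $h\in U$ then differs from some $B\in\mathfrak l_{\mathbb C}$ by an element of $h^{-1}\mathfrak m$. That element lies in $\mathfrak h_{\mathbb C}$ and commutes with $\xi$.

So the constructible set of those $\xi\in\mathfrak q_{\mathbb C}$ for which a complex $B$ exists contains the dense set $U^{-1}\mathfrak b$. It therefore contains a non-empty Zariski open set, and hence a dense subset of $\mathfrak q$. For real $\xi$, replace $B$ by its real part. Finally, $\exp(tB)o=\exp(t\xi)\exp(t(B-\xi))o=\exp(t\xi)o$. ∎

We regard $Q$-invariant distributions on $X$ as $Q$-biinvariant distributions on $L$, and put $\check f(l)=f(l^{-1})$.

**Proposition 2.3.** *We have $s(lo)\in Q\,l^{-1}o$ for all $l\in L$. Equivalently, $sf=\check f$ for every $Q$-invariant distribution $f$ on $X$.*

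*Proof.* Let $f$ be $Q$-invariant and real analytic. For $\xi$ and $B$ as in Proposition 2.2,
$$(sf)(\exp(\xi)o)=f(\exp(-\xi)o)=f(\exp(-B)o)=\check f(\exp(B)o)=\check f(\exp(\xi)o).$$
So the analytic functions $sf$ and $\check f$ agree near $o$, and hence everywhere. Analytic functions are dense in the distributions and in $C(X)$, and averaging over $Q$ preserves analyticity. Both assertions follow. ∎

We need one more consequence of Lemma 2.1.

**Lemma 2.4.** *An irreducible representation of $K_{max}$ occurs in only finitely many $K$-types of $C^{-\infty}(X)$. In particular, $K_{max}$-finite distributions on $X$ are $K$-finite.*

*Proof.* Let $Z$ be the identity component of the centralizer of $\mathfrak a$ in $K\cap H$. Taking $\theta$-fixed parts in Lemma 2.1 gives $\mathfrak k=(\mathfrak j\cap\mathfrak k)+\mathfrak k^A+\mathfrak k_L$, and $\mathfrak j\cap\mathfrak k\subset\mathfrak z$. By (2.1), $\mathfrak k^A=\mathfrak m_L+(\mathfrak k^A\cap\mathfrak h)$. Elements of $\mathfrak k^A\cap\mathfrak h$ commute with $A$ and $\sigma A$, hence with $A_{\mathfrak q}$, hence with $\mathfrak a$.

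Thus $\mathfrak k=\mathfrak k_{max}+\mathfrak z$, and $K=K_{max}Z$. By the polar decomposition $X=K\exp(\mathfrak a)o$, every $K$-type of $C^{-\infty}(X)$ occurs in $C^\infty(K/Z)$. This space has finite $K_{max}$-multiplicities, because $K_{max}$ is transitive on $K/Z$. ∎

## 3. Generalities: tempered distributions and matrix coefficients

The groups $G,H,L,Q$ are almost linear Nash groups, and $L/Q\to G/H$ is a Nash diffeomorphism. Both descriptions of $X$ thus give the same Schwartz space $\mathcal S$, see [AG], [CS]. It is a nuclear Fréchet space, stable under $s$, and a smooth $G$-representation of moderate growth. It is the image of $\mathcal S(G)$ under integration over $H$, and it equals the space of right $Q$-invariants in $\mathcal S(L)$.

Duals carry the strong topology, and spaces of intertwining operators carry the topology of bounded convergence. Let $(R,S)$ stand for $(G,H)$ or $(L,Q)$. We use the following two results.

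**(F1)** (Casselman–Wallach, [Ca], [Wa, Ch. 11].) Every Harish-Chandra module for $R$ has a Hilbert globalization $(\pi,V)$. The space $V_\infty$ is nuclear, and it is the unique smooth Fréchet globalization of moderate growth. It is spanned by the $\pi(\varphi)u$ with $\varphi\in\mathcal S(R)$ and $u$ in the Harish-Chandra module. Consequently, closed invariant subspaces of $V_{\pm\infty}$ correspond to submodules, and $\pi(\mathcal S(R))v=V_\infty$ for every cyclic $v\in V_{-\infty}$.

**(F2)** (van den Ban, [Ba, Cor. 3.10].) The $K$-finite functions in a joint eigenspace of $\mathbf D(G/H)$ on $X$ form a Harish-Chandra module.

For $v\in(V_{-\infty})^S$ and $\tilde v\in\tilde V_{-\infty}$, define the matrix coefficient $c_{\tilde v,v}\in\mathcal S'$ by $c_{\tilde v,v}(\varphi)=\langle\tilde v,\pi(\varphi)v\rangle$. Put $\Psi_v(\tilde v)=c_{\tilde v,v}$.

**Lemma 3.1.** *(a) If $v$ is cyclic, then $\Psi_v:\tilde V_{-\infty}\to\mathcal S'$ is a topological embedding with closed range.*

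*(b) Every continuous $R$-map from $\tilde V_\infty$ or $\tilde V_{-\infty}$ to $\mathcal S'$ is given by $\Psi_v$ for a unique $v\in(V_{-\infty})^S$.*

*Proof.* (a) The map $\Psi_v$ is the transpose of $\mathcal S\to V_\infty$, $\varphi\mapsto\pi(\varphi)v$, which is onto by (F1). Bounded sets lift along surjections of nuclear Fréchet spaces.

(b) By (F1), a smooth vector is a finite sum of vectors $\tilde\pi(\varphi)u$. So the given map $T$ takes $\tilde V_\infty$ into $C^\infty(X)$, continuously by the closed graph theorem. Take for $v$ the functional $\tilde v\mapsto(T\tilde v)(o)$. ∎

Thus a cospherical $\rho$ with an $H$-fixed cyclic vector $w_0$ identifies $W_{\tilde\rho,-\infty}$ with a closed $G$-invariant subspace $\mathcal W\subset\mathcal S'$. We say that such a subspace has *finite length*, and write $\mathcal W_\infty$ for $W_{\tilde\rho,\infty}$.

**Lemma 3.2.** *A closed $G$-invariant subspace $\mathcal W\subset\mathcal S'$ on which $\mathbf D(G/H)$ acts by a character has finite length.*

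*Proof.* The $K$-finite vectors of $\mathcal W$ are analytic by elliptic regularity, so they form a Harish-Chandra module by (F2). The quotient $\mathcal S/\mathcal W^\perp$ is a smooth Fréchet globalization of moderate growth of the dual module. By (F1) it is of the form $W_{\rho,\infty}$. Apply Lemma 3.1(b) to the transpose of the quotient map. ∎

## 4. Minimal representations and a branching rule

Fix an irreducible representation $\pi$ of $L$ with $V_\pi^Q\neq0$, and put
$$\mathcal C_\pi=\{c_{\tilde v,v}\mid\tilde v\in V_{\tilde\pi,-\infty},\ v\in(V_{\pi,-\infty})^Q\}\subset\mathcal S'.$$
The map $\tilde v\otimes v\mapsto c_{\tilde v,v}$ is injective on the algebraic tensor product. To see this, project to $K_L$-types and use Burnside's theorem. If both $\tilde v$ and $v$ are $Q$-fixed, Proposition 2.3 gives
$$s\,c_{\tilde v,v}=c_{v,\tilde v}\in\mathcal C_{\tilde\pi}. \tag{4.1}$$
Since $s\circ g=\sigma(g)\circ s$, the symmetry takes $G$-invariant subspaces of $\mathcal S'$ to $G$-invariant subspaces.

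**Proposition 4.1.** *Let $\mathcal W,\mathcal W'\subset\mathcal S'$ be closed and $G$-invariant.*

*(a) If $\mathcal W$ contains a non-zero element of $\mathcal C_\pi$, then $\mathcal C_\pi\subset\mathcal W$.*

*(b) If $\mathcal C_\pi\subset\overline{\mathcal W+\mathcal W'}$, then $\mathcal C_\pi\subset\mathcal W$ or $\mathcal C_\pi\subset\mathcal W'$.*

*(c) If $\mathcal C_\pi\subset\mathcal W$, then every continuous $G$-map $T:\mathcal W\to\mathcal S'$ acts on $\mathcal C_\pi$ by a scalar.*

*Proof.* Let $\mathcal H=\mathcal S^Q$ be the convolution algebra of $Q$-biinvariant Schwartz functions on $L$. Put $I=I(\mathcal W)=\mathcal W^\perp\cap\mathcal H$. This is a left ideal, since $\mathcal W$ is $L$-invariant. By Proposition 2.3, $\check I=sI=I(s\mathcal W)$ is a left ideal too. Hence $I$ is two-sided.

For $0\ne v\in(V_{\pi,-\infty})^Q$ we claim that
$$\Psi_v(V_{\tilde\pi,-\infty})\subset\mathcal W\iff\pi(I)v=0\iff\pi(I)=0. \tag{4.2}$$
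The first condition says that the $L$-invariant subspace $\pi(\mathcal W^\perp)v\subset V_{\pi,\infty}$ is zero. If it is not zero, it is dense, and then its $Q$-average $\pi(I)v$ is not zero. This proves the first equivalence. If $\pi(I)v=0$, then $\pi(I)$ kills $\pi(\mathcal H)v$, which equals $(V_{\pi,\infty})^Q$ by (F1). This proves the second.

(a) By irreducibility, $\Psi_v^{-1}(\mathcal W)$ is zero or everything. The last condition in (4.2) does not involve $v$.

(b) Suppose that $\pi$ is non-zero on both $I(\mathcal W)$ and $I(\mathcal W')$. Using (4.2) twice, we see that it is non-zero on their product. The product is contained in $I(\mathcal W)\cap I(\mathcal W')=I(\overline{\mathcal W+\mathcal W'})$.

(c) By Lemma 3.1(b), $Tc_{\tilde v,v}=c_{\tilde v,Fv}$ for a linear map $F$ of $(V_{\pi,-\infty})^Q$. By (4.1) and (a), $s\mathcal W$ contains $\mathcal C_{\tilde\pi}$. The $G$-map $sTs$ on $s\mathcal W$ likewise satisfies $sTs\,c_{v,\tilde v}=c_{v,F'\tilde v}$. Now (4.1) gives $\tilde v\otimes Fv=F'\tilde v\otimes v$ for all $Q$-fixed $\tilde v$ and $v$. Hence $F$ is a scalar. ∎

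Next we determine the multiplicity spaces.

**Proposition 4.2.** *Let $\mathcal W=W_{\tilde\rho,-\infty}$ have finite length and contain $\mathcal C_\pi$. Let $\Phi_v$ be the transpose of $\Psi_v:V_{\tilde\pi,-\infty}\to\mathcal W$.*

*(a) The map $v\mapsto\Phi_v$ gives topological isomorphisms*
$$(V_{\pi,\pm\infty})^Q\cong\operatorname{Hom}_L(W_{\rho,\mp\infty},V_{\pi,\mp\infty}).$$

*(b) Let $\pi$ be unitary, and let $\beta$ be a continuous $G$-invariant Hermitian form on $\mathcal W_\infty$. There is $d\in\mathbb R$ such that, for smooth vectors,*
$$\beta(c_{\tilde v,v},c_{\tilde v',v'})=d\,(\tilde v,\tilde v')\,(v,v'). \tag{4.3}$$

*(c) If $\pi$ and $\rho$ are unitary, then $v\mapsto\Phi_v$ is a positive multiple of a unitary isomorphism $V_\pi^Q\to\operatorname{Hom}_L(W_\rho,V_\pi)$. The scalar product on the right is the natural one, given by $\Phi\Phi'^*=(\Phi,\Phi')\,\mathrm{id}$.*

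*Proof.* For $\kappa\in\widehat C$ let $e_\kappa$ be the projection of $\mathcal W$ onto its $\kappa$-isotypic component. It commutes with $L_{max}=L_{min}C$. By Lemma 3.1(b), $e_\kappa\Psi_v=\Psi_{v_\kappa}$ for some $v_\kappa$. If $v\ne0$, then $v_\kappa\neq0$ for some $\kappa$. For $K_L$-finite $\tilde v$, the coefficient $c_{\tilde v,v_\kappa}$ is $K_{max}$-finite. By Lemma 2.4 it is $K$-finite, so it lies in $\mathcal W_\infty$. Thus
$$\mathcal C_\pi\text{ contains non-zero $K$-finite elements.} \tag{4.4}$$

(a) Transposition identifies the right side with $\operatorname{Hom}_L(V_{\tilde\pi,\pm\infty},W_{\tilde\rho,\pm\infty})$. For the lower sign, bijectivity is Lemma 3.1(b).

For the upper sign, fix $v\neq0$. By Lemma 3.1(a), the space $\mathcal W_\infty\cap\Psi_v(V_{\tilde\pi,-\infty})$ is closed in $\mathcal W_\infty$. It is thus a smooth Fréchet $L$-representation of moderate growth, and its $K_L$-finite vectors form a submodule of $V_{\tilde\pi,K_L}$. By (F1), either it is zero, or $\Psi_v$ maps $V_{\tilde\pi,\infty}$ isomorphically onto it. Call $v$ *good* in the second case. We must show that the good vectors are exactly the smooth ones.

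Good vectors exist by (4.4). Fix a smooth $Q$-fixed $\tilde v_0\neq0$. By (4.1),
$$v\text{ is good}\iff c_{\tilde v_0,v}\in\mathcal W_\infty\iff\Psi_{\tilde v_0}(v)\in(s\mathcal W)_\infty.$$
Now apply the same alternative to $s\mathcal W$ and $\Psi_{\tilde v_0}$. The last condition holds for some $v\neq0$, so it holds precisely for the smooth $v$. In particular, all the $v_\kappa$ are smooth.

For both signs, $c_{\tilde v,v}$ is separately continuous in $(\tilde v,v)$; for smooth vectors this follows from the closed graph theorem. It is therefore hypocontinuous, and $v\mapsto\Psi_v$ is continuous. The inverse is continuous because $v\mapsto c_{\tilde v_0,v}=s\Psi_{\tilde v_0}(v)$ is a topological embedding.

(b) By Schur's lemma, the left side of (4.3) has the form $(\tilde v,\tilde v')\,b(v,v')$. Apply the same argument to the invariant form $\beta(s\,\cdot,s\,\cdot)$ on $(s\mathcal W)_\infty$. By (4.1), for $Q$-fixed $\tilde v,\tilde v'$ the left side also has the form $b'(\tilde v,\tilde v')\,(v,v')$. Hence $b$ is a multiple of the scalar product.

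(c) Take for $\beta$ the scalar product of $W_{\tilde\rho}$. Then $d>0$, and (4.3) extends $v\mapsto\Psi_v$ to a multiple of an isometry $V_\pi^Q\to\operatorname{Hom}_L(V_{\tilde\pi},W_{\tilde\rho})$. Every element of the target is some $\Psi_u$. It is the sum of the orthogonal series $\sum_\kappa\Psi_{u_\kappa}$, in which each $u_\kappa$ is smooth. So the map is onto. ∎

Let $\mathcal W(\pi)$ be the smallest closed $G$-invariant subspace of $\mathcal S'$ containing $\mathcal C_\pi$.

**Theorem 4.3.** *(a) The algebra $\mathbf D(G/H)$ acts on $\mathcal W(\pi)$ by a character $\chi_\pi$. The space $\mathcal W(\pi)=W_{\tilde\rho,-\infty}$ has finite length, and $\tilde\rho$ is the unique $\tilde\pi$-minimal representation.*

*(b) We have $\dim(W_{\rho,-\infty})^H=1$, and $\tilde\rho$ has a unique maximal proper subrepresentation.*

*(c) Only finitely many of the spaces $\mathcal W(\pi)$ belong to a given character.*

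*Proof.* (a) Apply Proposition 4.1(c) to $T\in\mathbf D(G/H)$ acting on $\mathcal S'$. This gives the character on $\mathcal C_\pi$, and hence on $\mathcal W(\pi)$. Finite length follows from Lemma 3.2, and $V_{\tilde\pi,\infty}$ embeds into $\mathcal W(\pi)_\infty$ by Proposition 4.2(a).

Let $\mathcal W\subset\mathcal S'$ be any subspace of finite length such that $V_{\tilde\pi,\infty}$ embeds into $\mathcal W_\infty$. Then $\mathcal W\supset\mathcal W(\pi)$ by Lemma 3.1(b) and Proposition 4.1(a). This proves both minimality and uniqueness.

(b) By Lemma 3.1(b), $(W_{\rho,-\infty})^H\cong\operatorname{Hom}_G(\mathcal W(\pi),\mathcal S')$. This space consists of scalars by Proposition 4.1(c). By Proposition 4.1(b), the closed sum of two proper closed invariant subspaces of $\mathcal W(\pi)$ is proper.

(c) By Lemma 3.2, the joint eigenspace in $\mathcal S'$ has a finite composition series $(\mathcal E_j)$. Suppose that $\mathcal W(\pi)$ and $\mathcal W(\pi')$ both lie in $\mathcal E_j$ and not in $\mathcal E_{j-1}$. Then $\mathcal C_\pi\subset\mathcal E_j=\overline{\mathcal E_{j-1}+\mathcal W(\pi')}$. Proposition 4.1(b) gives $\mathcal W(\pi)\subset\mathcal W(\pi')$, and by symmetry the two spaces are equal. ∎

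By (b), each $\rho\in\widehat G_H^L$ determines a single subspace $\mathcal W_\rho\subset\mathcal S'$, and
$$\widehat L_\rho=\{\pi\in\widehat L\mid V_\pi^Q\ne0,\ \mathcal W(\pi)=\mathcal W_\rho\}. \tag{4.5}$$
These sets form a partition of $\{\pi\in\widehat L\mid V_\pi^Q\neq0\}$.

**Theorem 4.4.** *Let $\rho$ be irreducible, unitary and cospherical. Then $\rho\in\widehat G_H^L$, and $\rho|_L$ is the Hilbert sum of the $\pi\in\widehat L_\rho$, with multiplicities $\dim V_\pi^Q$. If $\rho$ is non-trivial, then $\sum_{\pi\in\widehat L_\rho}\dim V_\pi^Q=\infty$.*

*Proof.* Realize $W_{\tilde\rho,-\infty}$ as $\mathcal W\subset\mathcal S'$. By Lemma 2.4, $\rho$ has finite $K_{max}$-multiplicities. A unitary representation with finite multiplicities under a compact subgroup decomposes discretely [Ko, Thm. 1.2], so $\rho|_{L_{max}}$ is discrete. An irreducible unitary representation of $L_{min}C$ is a finite sum of irreducible $L$-representations. Hence $\rho|_L$ is discrete as well.

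If $\pi$ occurs in $\rho$, then $\mathcal W$ contains a non-zero element of $\mathcal C_\pi$ by Lemma 3.1(b). By irreducibility, $\mathcal W=\mathcal W(\pi)$. The converse and the multiplicities are given by Proposition 4.2(c).

Suppose that the sum is finite. Then $W_\rho^Q$ is finite dimensional, so by density it equals $(W_{\rho,-\infty})^Q$. Hence $W_\rho$ contains a non-zero $H$-fixed vector. The projection of $H$ to each simple factor of $G$ is unbounded. By Moore's theorem [Moo], a vector in a unitary representation that is fixed by such a subgroup is fixed by $G$. So $\rho$ is trivial. ∎

## 5. The spectral decomposition of $\Gamma\backslash G/H$

Let $\Gamma\subset L$ be a cocompact lattice. By functions on $Y$ we mean $\Gamma$-invariant functions on $X$. Summation over $\Gamma$ maps $\mathcal S$ onto $C^\infty(Y)$, so $C^{-\infty}(Y)=(\mathcal S')^\Gamma$ topologically.

In (1.1) we have $N_\Gamma(\pi)=(V_{\tilde\pi,-\infty})^\Gamma$, and the isomorphism is given by $\tilde v\otimes v\mapsto c_{\tilde v,v}$, see [GGPS]. For $J\subset\widehat L$, let $P_J$ be the corresponding orthogonal projection of $L^2(\Gamma\backslash L)$. It commutes with $L$, so it acts on smooth functions and, by duality, on distributions. In all three spaces, $P_Jf$ is countably additive in $J$. For distributions this uses that $C^\infty(\Gamma\backslash L)$ is a Montel space.

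As in [MO], we write $\overline\bigoplus$ for a decomposition given by such a family of continuous projections. Thus
$$C^{\pm\infty}(Y)\cong\overline{\bigoplus_{\pi\in\widehat L}}\,N_\Gamma(\pi)\otimes(V_{\pi,\pm\infty})^Q. \tag{5.1}$$

**Lemma 5.1.** *Let $\mathcal W\subset\mathcal S'$ be closed and $G$-invariant, and let $J=\{\pi\in\widehat L\mid V_\pi^Q\ne0,\ \mathcal W(\pi)\subset\mathcal W\}$. Then $\mathcal W^\Gamma=P_JC^{-\infty}(Y)$.*

*Proof.* The right side lies in $\mathcal W^\Gamma$ because $\mathcal W$ is closed. Conversely, let $f\in\mathcal W^\Gamma$. Write $P_{\{\pi\}}f=\sum_ic_{\tilde v_i,v_i}$, where $(\tilde v_i)$ is a basis of $N_\Gamma(\pi)$.

Let $\varphi\in\mathcal W^\perp$, acting through the right regular representation $r$ on $\Gamma\backslash L$. Then $(r(\varphi)f)(l)=\langle f,l\cdot\varphi\rangle=0$ for all $l\in L$. Since $r(\varphi)$ commutes with $P_{\{\pi\}}$, we get $\sum_ic_{\tilde v_i,\pi(\varphi)v_i}=0$. So $\pi(\varphi)v_i=0$ for all $i$. This holds for every $\varphi\in\mathcal W^\perp$, so $c_{\tilde v_i,v_i}\in\mathcal W$. If some $v_i\ne0$, then $\pi\in J$ by Proposition 4.1(a). ∎

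We now define the spaces in the main theorem. Let $\rho\in\widehat G_H^L$. Fix a scalar product on the line $(W_{\rho,-\infty})^H$ and a unit vector $w_0$ in it, and identify $W_{\tilde\rho,-\infty}$ with $\mathcal W_\rho$ by $\tilde w\mapsto c_{\tilde w,w_0}$. Put
$$(W_{\tilde\rho,-\infty})^\Gamma_+=\mathcal W_\rho\cap C^\infty(Y),\qquad (W_{\tilde\rho,-\infty})^\Gamma_0=\mathcal W_\rho\cap L^2(Y),$$
with the topologies of $C^\infty(Y)$ and $L^2(Y)$.

Let $\mathcal W_\rho'\subset\mathcal W_\rho$ be the maximal proper closed invariant subspace. The space of *newforms* $\mathcal N_\rho$ is the orthogonal complement of $\mathcal W'_\rho\cap C^\infty(Y)$ in $(W_{\tilde\rho,-\infty})^\Gamma$. If $\rho$ is irreducible, it is all of $(W_{\tilde\rho,-\infty})^\Gamma$. Let $\mathcal N_{\rho,+}$ and $\mathcal N_{\rho,0}$ be its intersections with $C^\infty(Y)$ and $L^2(Y)$.

For $\pi\in\widehat L_\rho$ define the Hilbert space
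$$\operatorname{Hom}_L(W_{\rho,\infty},V_{\pi,\infty})_0=\{\Phi_v\mid v\in V_\pi^Q\},\qquad\|\Phi_v\|=\|v\|.$$
By Proposition 4.2 it is dense in $\operatorname{Hom}_L(W_{\rho,\infty},V_{\pi,\infty})$. For unitary $\rho$ it is $\operatorname{Hom}_L(W_\rho,V_\pi)$, with a positive multiple of the natural scalar product.

**Theorem 5.2.** *Let $(G,H,L)$ be of Type I, and let $\Gamma\subset L$ be a cocompact lattice.*

*(a) The map $\tilde w\otimes w\mapsto c_{\tilde w,w}$ induces $\mathbf D(G/H)$-equivariant isomorphisms, the first of them unitary,*
$$L^2(Y)\cong\widehat{\bigoplus_{\rho\in\widehat G_H^L}}\mathcal N_{\rho,0}\otimes(W_{\rho,-\infty})^H,$$
$$C^\infty(Y)\cong\overline{\bigoplus_{\rho\in\widehat G_H^L}}\mathcal N_{\rho,+}\otimes(W_{\rho,-\infty})^H,\qquad C^{-\infty}(Y)\cong\overline{\bigoplus_{\rho\in\widehat G_H^L}}\mathcal N_{\rho}\otimes(W_{\rho,-\infty})^H.$$

*(b) The inclusions $(W_{\tilde\rho,-\infty})^\Gamma_+\subset(W_{\tilde\rho,-\infty})^\Gamma_0\subset(W_{\tilde\rho,-\infty})^\Gamma$ have dense images.*

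*(c) The map $\Phi\otimes\tilde v\mapsto\Phi^t\tilde v$ induces isomorphisms, the first of them unitary,*
$$\mathcal N_{\rho,0}\cong\widehat{\bigoplus_{\pi\in\widehat L_\rho}}\operatorname{Hom}_L(W_{\rho,\infty},V_{\pi,\infty})_0\otimes N_\Gamma(\pi),$$
$$\mathcal N_{\rho,+}\cong\overline{\bigoplus_{\pi\in\widehat L_\rho}}\operatorname{Hom}_L(W_{\rho,-\infty},V_{\pi,-\infty})\otimes N_\Gamma(\pi),\qquad \mathcal N_{\rho}\cong\overline{\bigoplus_{\pi\in\widehat L_\rho}}\operatorname{Hom}_L(W_{\rho,\infty},V_{\pi,\infty})\otimes N_\Gamma(\pi).$$

*(d) Let $\Gamma$ be torsion free, and let $\rho$ be an integrable discrete series representation of $X$, that is, $\rho$ is irreducible unitary and the $K$-finite vectors of $\mathcal W_\rho$ lie in $L^1(X)$. Then $(W_{\tilde\rho,-\infty})^\Gamma_+$ is infinite dimensional.*

*Proof.* By Lemma 5.1, $\mathcal W_\rho^\Gamma$ is the part of (5.1) indexed by the $\pi$ with $\mathcal W(\pi)\subset\mathcal W_\rho$. This gives (b), since $(V_{\pi,\infty})^Q$ is dense in $V_\pi^Q$ and in $(V_{\pi,-\infty})^Q$.

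In the same way, $(\mathcal W'_\rho)^\Gamma$ is the part indexed by the $\pi$ with $\mathcal W(\pi)\subsetneq\mathcal W_\rho$. By (4.5) we conclude that
$$\mathcal N_\rho=P_{\widehat L_\rho}C^{-\infty}(Y),\qquad\mathcal N_{\rho,0}=P_{\widehat L_\rho}L^2(Y),\qquad\mathcal N_{\rho,+}=P_{\widehat L_\rho}C^{\infty}(Y).$$
The sets $\widehat L_\rho$ partition the indices in (1.1) and (5.1), and $\mathbf D(G/H)$ acts on $\mathcal W_\rho$ and on $w_0$ by the same character. This proves (a). Since $\Phi_v^t\tilde v=c_{\tilde v,v}$, Proposition 4.2(a) gives (c).

For (d), let $\pi\in\widehat L_\rho$. By (4.4), there is a non-zero $K$-finite $c_{\tilde v,v}\in\mathcal W_\rho$, and it is integrable on $L$. Projecting $v$ to a suitable $K_L$-type yields a non-zero integrable matrix coefficient of $\pi$ that is $K_L$-finite on both sides. So $\pi$ is an integrable discrete series representation of $L$.

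For such $\pi$ and torsion free $\Gamma$, Langlands' formula [La] states that $\dim N_\Gamma(\pi)=d_\pi\operatorname{vol}(\Gamma\backslash L)>0$, where $d_\pi$ is the formal dimension. As $X$ has infinite volume, $\rho$ is non-trivial. Now (c) and Theorem 4.4 give
$$\dim\mathcal N_{\rho,+}\geq\sum_{\pi\in\widehat L_\rho}\dim V_\pi^Q=\infty.\qquad∎$$

**Corollary 5.3.** *The space $L^2(Y)$ has an orthonormal basis of smooth joint eigenfunctions of $\mathbf D(G/H)$. Every formally self-adjoint element of $\mathbf D(G/H)$ is essentially self-adjoint on $C^\infty(Y)$.*

*Proof.* Choose an orthonormal basis of each $\mathcal N_{\rho,0}$ inside its dense subspace $\mathcal N_{\rho,+}$. A symmetric operator with an orthonormal basis of eigenvectors in its domain is essentially self-adjoint. ∎

**Remark 5.4.** The map $\Phi_v\otimes w_0\mapsto v$ is the map $E$ of [MO, Prop. 11.4]. Their Hilbert space $\operatorname{Hom}_L(W_\rho,V_\pi)_{e_\pi}$ is normalized so that $E$ is unitary onto $V_\pi^Q$, so it coincides with our $\operatorname{Hom}_L(W_{\rho,\infty},V_{\pi,\infty})_0$. For non-unitary $\rho$, they reach this space by rescaling a form that comes from an auxiliary invariant Hermitian form on the irreducible quotient of $\tilde\rho$. Formula (4.3) shows that any such form induces a multiple of our scalar product. The existence of a non-zero one is a separate result of theirs (Prop. 10.16 and Lemma 10.14), which we neither use nor reprove.
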